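\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bfm}{\mathbf m}
\newcommand{\bfM}{\mathbf M}
\newcommand{\calD}{\mathcal D}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\projdim}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\med}{med}

\title{Optimal bounds for the multiplicity of Gorenstein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

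\begin{document}

\begin{abstract}
We determine the best upper bound for the multiplicity of a graded Gorenstein
module in terms of its number of generators and its minimal and maximal shifts,
and, for modules generated in one degree, the best lower bound. This sharpens a
theorem of El~Khoury, Kummini and Srinivasan, corrects it in one parity case,
and answers their question about lower bounds. The upper bound is a special
case of an inequality for arbitrary graded modules that refines the bound of
Herzog, Huneke and Srinivasan. Our bounds for Gorenstein modules extend to
every entry of the $h$-vector and to every Hilbert coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a standard graded polynomial ring over a field $\Bbbk$, and
$M$ is a non-zero finitely generated graded $R$-module of codimension
$s\geq 1$ and multiplicity $e(M)$. We write $\beta_i(M)$ for the rank of the
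$i$th module in a minimal free resolution of $M$, and $m_i$ and $M_i$ for the
least and the greatest degree of a minimal generator of that module. We refer
to the $m_i$ and $M_i$, $0\le i\le s$, as the \emph{shifts} of $M$. Following
\cite{EKS}, we call $M$ \emph{Gorenstein} if it is Cohen-Macaulay with a
self-dual minimal free resolution. Our first result is the following.

\begin{theorem}\label{thm:upper}
Let $M$ be Gorenstein, graded so that $m_0=0$. Put $N=M_s$,
$k=\lfloor \frac s2\rfloor$ and $q=\lfloor \frac{N-s}{2}\rfloor$. Let
$\epsilon=N$ if $s$ is odd and $\epsilon=2$ if $s$ is even. Then
\[
e(M)\leq \frac{\epsilon\,\beta_0(M)}{s!}\prod_{i=1}^k c_i(N-c_i),
\qquad\text{where}\quad c_i=\min\{M_i,\,q+i\}.
\]
Equality holds if and only if $M$ is generated in degree zero and, for each
$0<i<s$, either $m_i=M_i$, or $N-s$ is odd and $(m_i,M_i)=(q+i,q+i+1)$.
The bound is optimal for every sequence of shifts: divided by $\beta_0(M)$, it
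is the supremum of $e(M')/\beta_0(M')$ over the Gorenstein modules $M'$ with
the same shifts as $M$.
\end{theorem}

The multiplicity conjecture of Herzog, Huneke and Srinivasan \cite{HS}
predicted that $s!\,e(M)\leq\beta_0(M)M_1\cdots M_s$ for $M$ generated in
degree zero (originally, for $M$ cyclic). It was proved by means of
Boij-S\"oderberg theory \cite{BS08,EFW,ES,BS12}. For a Gorenstein algebra whose
resolution is quasi-pure, that is, $m_i\geq M_{i-1}$ for all $i$, Srinivasan
\cite{S} had obtained the stronger estimates
\begin{equation}\label{eq:S}
m_1\cdots m_kM_{k+1}\cdots M_s\leq s!\,e(R/I)\leq
M_1\cdots M_km_{k+1}\cdots m_s .
\end{equation}
The work closest to ours is that of El~Khoury, Kummini and Srinivasan. They
introduced symmetrized pure Betti tables, and stated in
\cite[Theorem~1.1]{EKS} that every Gorenstein module generated in degree zero
satisfies
\begin{equation}\label{eq:EKS}
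e(M)\leq\frac{\beta_0(M)}{s!}\,\tilde t_1\cdots\tilde t_s,\qquad
\tilde t_i=\begin{cases}
\min\{M_i,\lfloor N/2\rfloor\}, & i\leq k,\\
\max\{m_i,\lceil N/2\rceil\}, & i>k.
\end{cases}
\end{equation}
Theorem~\ref{thm:upper} replaces the single cut-off $\lfloor N/2\rfloor$ by the
cut-offs $q+1<\cdots<q+k\le\lfloor N/2\rfloor$, and the gain can be exponential
in $s$. It also repairs \eqref{eq:EKS}, which can fail when $s$ is even and $N$
is odd: for $\Bbbk[x,y]/(x^2,y^3)$ it reads $6\leq5$. See
Remark~\ref{rem:compare}.

We deduce Theorem~\ref{thm:upper} from an inequality that needs neither
duality nor the Cohen-Macaulay property. The idea is to keep track of
$\beta_s(M)$ as well as $\beta_0(M)$. We write $\med$ for the median of three
numbers.

\begin{theorem}\label{thm:general}
Let $M$ be arbitrary and let $q$ be any integer. For $1\leq i\leq s$ put
$w_i=\med\{m_{i-1},\,q+i,\,M_i\}$. Then
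\[
s!\,e(M)\leq\beta_0(M)\prod_{i=1}^s(w_i-m_0)+\beta_s(M)\prod_{i=1}^s(M_s-w_i).
\]
Equality holds if and only if $M$ is Cohen-Macaulay, $m_0=M_0$, $m_s=M_s$ and,
for each $0<i<s$, either $m_i=M_i$ or $(m_i,M_i)=(q+i,q+i+1)$.
\end{theorem}

For $q\gg0$ the second product vanishes, and we recover the bound of the
multiplicity conjecture. For Cohen-Macaulay $M$ and $q\ll0$ we recover that
bound for the canonical dual of $M$. For Gorenstein modules the optimal choice
of $q$ lies halfway.

The problem of extending the lower bound in \eqref{eq:S} beyond the quasi-pure
case was left open in \cite[Section~3]{EKS}. Its solution is as follows.

\begin{theorem}\label{thm:lower}
Let $M$ be Gorenstein and generated in degree zero. For $0\leq j\leq s-1$ put
$\Pi_j=m_1\cdots m_jM_{j+1}\cdots M_s$. Then
\[
e(M)\geq\frac{\beta_0(M)}{s!}\,
\min_{0\leq j\leq s-1}\frac{2\,\Pi_j\,\Pi_{s-1-j}}{\Pi_j+\Pi_{s-1-j}} .
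\]
Divided by $\beta_0(M)$, this bound is the infimum of $e(M')/\beta_0(M')$ over
the Gorenstein modules $M'$ with the same shifts as $M$.
\end{theorem}

Bounds for the higher Hilbert coefficients were found by Herzog and Zheng
\cite{HZ} for Cohen-Macaulay modules, and by El~Khoury and Srinivasan
\cite{ElS} for Gorenstein algebras with quasi-pure resolutions. In \cite{EKS2},
\eqref{eq:EKS} is extended to $e_1$, and an extension to all Hilbert
coefficients is conjectured. We prove Theorems~\ref{thm:upper}
and~\ref{thm:lower} at the level of $h$-vectors, and so obtain the optimal
bounds for all the Hilbert coefficients. The bound conjectured in \cite{EKS2}
turns out to be false, even in odd codimension (Example~\ref{ex:conj}).

Optimality above refers to modules, which is the setting of \cite{EKS}. For
every $s$ and $N$ the bound of Theorem~\ref{thm:upper} is also attained by an
algebra in characteristic zero (Remark~\ref{rem:compressed}). We do not
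determine the extreme multiplicities of \emph{cyclic} modules with arbitrary
prescribed shifts.

Section~\ref{sec:prelims} collects the facts that we use, and
Section~\ref{sec:main} contains the proofs. It ends with a bound in codimension
three that implies the upper bounds of \cite{EKS}, \cite{MNR} and \cite{MNZ}
simultaneously.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notation}
Let $\beta_{i,j}(M)=\dim_\Bbbk\Tor_i^R(\Bbbk,M)_j$, and let $\beta(M)$ be the
table of these numbers. The numerator of the reduced Hilbert series of $M$ is
the Laurent polynomial
\[
h_M(t)=(1-t)^{-s}\sum_{i,j}(-1)^i\beta_{i,j}(M)t^j ,
\]
and $e(M)=h_M(1)$.

A \emph{degree sequence} of length $s$ is a sequence of integers
$d=(d_0<\cdots<d_s)$. We put $d^\circ=\{d_1,\dots,d_{s-1}\}$. An
\emph{$s$-set} is a set of $s$ integers, which we list as
$u=(u_1<\cdots<u_s)$. Degree sequences and $s$-sets are compared entry by
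entry, and $<$ means $\leq$ and $\neq$. Both $\bfm=(m_0,\dots,m_s)$ and
$\bfM=(M_0,\dots,M_s)$ are degree sequences. For $\bfm$ this follows from the
minimality of the resolution $F$. For $\bfM$ it follows because
$\Ext^i_R(M,R)=0$ for $i<s$, so that $F_0^*\to\cdots\to F_s^*$ is a minimal
free resolution as well.

For real Laurent polynomials we write $f\preceq g$ if $g-f$ has non-negative
coefficients, and $f\prec g$ if moreover $f\neq g$. A \emph{weight} is a linear
functional $L$ on $\mathbb R[t,t^{-1}]$ with $L(t^j)>0$ for all $j$;
evaluation at $t=1$ is an example. If $f\prec g$, then $L(f)<L(g)$.
Conversely, if $L(f)\leq L(g)$ for all weights $L$, then $f\preceq g$.

\subsection*{Boij-S\"oderberg theory}
The pure table $\beta(d)$ of a degree sequence $d$ has the entry
$\beta_i(d)=\prod_{l\neq i}|d_l-d_i|^{-1}$ in position $(i,d_i)$, and zeros
elsewhere. If $d$ has length $s$, then by the Herzog-K\"uhl equations \cite{HK}
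\[
h_d(t)=(1-t)^{-s}\sum_{i=0}^s(-1)^i\beta_i(d)t^{d_i}
\]
is a Laurent polynomial, and $h_d(1)=1/s!$. We use two theorems.
\begin{enumerate}
\item For every degree sequence $d$ of length $s\le\dim R$, there is a
Cohen-Macaulay module $E_d$ of codimension $s$ whose Betti table is a positive
rational multiple of $\beta(d)$ \cite[Theorem~0.1]{ES}; see also \cite{EFW}.
\item For every $M$ there is a finite decomposition
\begin{equation}\label{eq:dec}
\beta(M)=\sum_d r_d\,\beta(d),\qquad r_d\in\mathbb Q_{>0},
\end{equation}
in which the lengths of the $d$ lie between $s$ and $\projdim M$
(\cite[Theorem~0.2]{ES} for Cohen-Macaulay modules, \cite[Section~4]{BS12} in
general).
\end{enumerate}
Every $d$ of length $s$ in \eqref{eq:dec} satisfies $\bfm\leq d\leq\bfM$. The
longer ones contribute nothing to $h_M(1)$, so $s!\,e(M)$ is the sum of the
$r_d$ over the $d$ of length $s$. The module $M$ is Cohen-Macaulay if and only
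if all the $d$ have length $s$, and then $h_M=\sum r_dh_d$.

\subsection*{Self-dual resolutions}
Let $M$ be Gorenstein with $m_0=0$, and let $N=M_s$. Then
$\beta_{i,j}(M)=\beta_{s-i,N-j}(M)$. Hence
\[
\beta_0(M)=\beta_s(M),\qquad M_i=N-m_{s-i},\qquad h_M(t)=t^{N-s}h_M(1/t).
\]
For a degree sequence $d$ put $d^\vee=(N-d_s,\dots,N-d_0)$. Then
$\beta_i(d^\vee)=\beta_{s-i}(d)$ and $h_{d^\vee}(t)=t^{N-s}h_d(1/t)$. The
module
\[
G_d=E_d\oplus\Ext_R^s(E_d,R(-N))
\]
is Gorenstein, and its Betti table is a multiple of $\beta(d)+\beta(d^\vee)$,
the symmetrized pure table of \cite{EKS}. If $\bfm\leq d\leq\bfM$, then
$M\oplus G_d^{\oplus p}$ is Gorenstein with the same shifts as $M$, for every
$p$.

\subsection*{Sign changes}
We need the following form of Descartes' rule of signs. Zero coefficients are
ignored in counting sign changes.

\begin{lemma}\label{lem:signs}
Let $g\neq0$ be a real Laurent polynomial. The coefficient sequence of
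$(1-t)^sg$ has at least $s$ sign changes. If it has exactly $s$, and its lowest
non-zero coefficient is positive, then $g\succ0$.
\end{lemma}

\begin{proof}
Suppose that $g=\sum g_jt^j$ has $v$ sign changes. Choose
$j_1<\cdots<j_{v+1}$ at which the coefficients are non-zero and alternate in
sign. Choose $j_0$ below and $j_{v+2}$ above the support of $g$. The $v+2$
numbers $g_{j_p}-g_{j_{p-1}}$ alternate in sign, and each is the sum of the
coefficients of $(1-t)g$ in degrees $j_{p-1}<j\leq j_p$. So $(1-t)g$ has at
least $v+1$ sign changes, and $(1-t)^sg$ has at least $v+s$. Finally, $g$ and
$(1-t)^sg$ have the same lowest non-zero coefficient.
\end{proof}

In particular $h_d\succ0$, and $g=0$ whenever $(1-t)^sg$ has at most $s$ terms.
It follows that $g$ is a multiple of $h_d$ whenever $(1-t)^sg$ is supported on
a degree sequence $d$ of length $s$.

\section{Main Theorem}\label{sec:main}

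We prove Theorem~\ref{thm:general} together with a refinement for $h$-vectors,
and then specialize to Gorenstein modules.

\begin{definition}
For an $s$-set $u$ and integers $a\leq u_1$ and $b\geq u_s$, put
\[
P_a(u)=\prod_{i=1}^s(u_i-a)\cdot h_{(a,u_1,\dots,u_s)},\qquad
Q_b(u)=\prod_{i=1}^s(b-u_i)\cdot h_{(u_1,\dots,u_s,b)} ,
\]
where $P_a(u)=0$ if $a=u_1$, and $Q_b(u)=0$ if $b=u_s$.
\end{definition}

\begin{theorem}\label{thm:h}
Let $M$ be Cohen-Macaulay, and let $q$ and $w=(w_1,\dots,w_s)$ be as in
Theorem~\ref{thm:general}. Then
\[
h_M\preceq\beta_0(M)P_{m_0}(w)+\beta_s(M)Q_{M_s}(w).
\]
\end{theorem}

The statement makes sense because $w$ is an $s$-set contained in $[m_0,M_s]$:
each of $m_{i-1}$, $q+i$ and $M_i$ increases strictly with $i$, and
$m_{i-1}\leq w_i\leq M_i$.

Part (i) of the next lemma is the monotonicity of the Hilbert series of
normalized pure tables, due to Boij and S\"oderberg \cite[Section~4]{BS12}. We
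include their argument.

\begin{lemma}\label{lem:PQ}
Let $u$ and $u'$ be $s$-sets.
\begin{enumerate}
\item If $u<u'$ are contained in $[a,b]$, then $P_a(u)\preceq P_a(u')$,
strictly if $u'_1>a$, and $Q_b(u)\succeq Q_b(u')$, strictly if $u_s<b$.
\item If $a<a'<u_1$, then $P_a(u)\succ P_{a'}(u)$. If $u_s<b'<b$, then
$Q_b(u)\succ Q_{b'}(u)$.
\item If $d$ is a degree sequence of length $s$ and
$d^\circ\subset u\subset[d_0,d_s]$, then
\[
h_d=\beta_0(d)P_{d_0}(u)+\beta_s(d)Q_{d_s}(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, and also when $a=u_1$,
\begin{equation}\label{eq:P}
(1-t)^sP_a(u)=t^a+\sum_{i=1}^s(-1)^ip_i(a)t^{u_i},\qquad
p_i(a)=\prod_{l\neq i}\frac{u_l-a}{|u_l-u_i|}.
\end{equation}
Moreover $Q_b(u)$ is obtained from $t^sP_{-b}(-u)$ by substituting $1/t$ for
$t$. So it suffices to prove (i) and (ii) for $P$.

(i) The case $u_1=a$ is clear. Let $u_1>a$. By repeatedly raising the last
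entry in which $u$ and $u'$ differ, we may assume that $u'$ arises from $u$ by
replacing one entry $u_i$ by $u_i+1$. Write $u\cup u'=v=(v_0<\cdots<v_s)$, so
that $v_i=u_i+1$. By \eqref{eq:P}, $(1-t)^s(P_a(u')-P_a(u))$ is supported on
$v$, and its coefficient in degree $v_i$ is non-zero of sign $(-1)^i$. Hence
$P_a(u')-P_a(u)$ is a positive multiple of $h_v$.

(ii) We have $p_i(a)\geq p_i(a')$, so
\[
(1-t)^s(P_a(u)-P_{a'}(u))=t^a-t^{a'}+\sum_{i=1}^s(-1)^i(p_i(a)-p_i(a'))t^{u_i}
\]
has at most $s$ sign changes. Apply Lemma~\ref{lem:signs}.

(iii) Both $(1-t)^sP_{d_0}(u)-t^{d_0}$ and $(1-t)^sQ_{d_s}(u)-(-1)^st^{d_s}$ are
supported on $u$. So the difference of the two sides, multiplied by $(1-t)^s$,
is supported on $u$. It has at most $s$ terms, and therefore vanishes.
\end{proof}

From now on we put $a=m_0$, $b=M_s$, $P=P_a$, $Q=Q_b$ and $\Delta=P-Q$. Let
$\calD$ be the finite set of degree sequences $d$ with $\bfm\leq d\leq\bfM$,
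$d_0=a$ and $d_s=b$. For $d\in\calD$ put
\[
\rho_d=\frac{h_d}{\beta_0(d)+\beta_s(d)},\qquad
\lambda_d=\frac{\beta_0(d)}{\beta_0(d)+\beta_s(d)} .
\]

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item If $u<u'$ are $s$-sets in $[a,b]$ and $u'_1>a$, then
$\Delta(u)\prec\Delta(u')$.
\item If $d<d'$ are in $\calD$, then $\lambda_d>\lambda_{d'}$. If moreover
they differ in only one entry, then
\[
\rho_d-\rho_{d'}=(\lambda_d-\lambda_{d'})\,\Delta(d^\circ\cup d'^\circ).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:PQ}(i). For (ii), the ratio
$\beta_s(d)/\beta_0(d)=\prod_{i=1}^{s-1}(d_i-a)/(b-d_i)$ increases strictly
with $d$. By Lemma~\ref{lem:PQ}(iii), the $s$-set $u=d^\circ\cup d'^\circ$
satisfies $\rho_d=Q(u)+\lambda_d\Delta(u)$ and
$\rho_{d'}=Q(u)+\lambda_{d'}\Delta(u)$.
\end{proof}

For an integer $q$ define $c^q\in\calD$ by $c^q_i=\med\{m_i,q+i,M_i\}$ for
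$0<i<s$. These sequences are truncations of the types
$(a,q+1,\dots,q+s-1,b)$ of the extremely compressed level modules, which
S\"oderberg \cite{So} used to describe the $h$-vectors of level modules.

\begin{lemma}\label{lem:w}
Let $0<i<s$, and let $z$ be an integer with $m_i\leq z\leq M_i$.
\begin{enumerate}
\item If $z<w_i$, then $z<q+i$. If $z>w_{i+1}$, then $z>q+i+1$.
\item It is impossible that $w_i<z<w_{i+1}$.
\item Both $c_i^q$ and $c_i^{q+1}$ belong to $\{w_i,w_{i+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of the median, for all $1\le l\le s$,
\begin{equation}\label{eq:med}
w_l>m_{l-1}\ \Longrightarrow\ w_l\leq q+l,\qquad\qquad
w_l<M_l\ \Longrightarrow\ w_l\geq q+l .
\end{equation}
Since $m_{i-1}<z<M_{i+1}$, this gives (i). If $w_i<z<w_{i+1}$, then
\eqref{eq:med} gives $q+i\leq w_i<z<w_{i+1}\leq q+i+1$, which is absurd. For
(iii), let $z$ be $c_i^q$ or $c_i^{q+1}$. If $z<w_i$, then $z<M_i$, so
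$z\geq q+i$. If $z>w_{i+1}$, then $z>m_i$, so $z\leq q+i+1$. Both conclusions
contradict (i), and (iii) now follows from (ii).
\end{proof}

The next proposition is Theorem~\ref{thm:h} for pure tables, and is the main
step.

\begin{proposition}\label{prop:pure}
Let $d$ be a degree sequence with $\bfm\leq d\leq\bfM$. Then
\[
h_d\preceq\beta_0(d)P(w)+\beta_s(d)Q(w),
\]
with equality if and only if $d\in\calD$ and $d^\circ\subset w$.
\end{proposition}

\begin{proof}
If $d\in\calD$ and $d^\circ\subset w$, then equality holds by
Lemma~\ref{lem:PQ}(iii). Fix a weight $L$. It suffices to show that in all
other cases the inequality is strict after applying $L$.

\emph{Step 1: $d\in\calD$.} Define a function on $\calD$ by
\[
\Phi(d)=L\bigl(\rho_d-\lambda_dP(w)-(1-\lambda_d)Q(w)\bigr).
\]
It vanishes when $d^\circ\subset w$. We show that every $d$ at which $\Phi$
attains its maximum satisfies $d^\circ\subset w$. It then follows that
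$\Phi(d)<0$ whenever $d^\circ\not\subset w$. By Lemma~\ref{lem:exchange}(ii),
if $d<d'$ in $\calD$ differ in only one entry, then
\begin{equation}\label{eq:Phi}
\Phi(d)-\Phi(d')=(\lambda_d-\lambda_{d'})\,
L\bigl(\Delta(d^\circ\cup d'^\circ)-\Delta(w)\bigr),
\qquad\lambda_d-\lambda_{d'}>0 .
\end{equation}

Let $d$ be a maximum point. Call an index $0<i<s$ \emph{low} if $d_i<w_i$, and
\emph{high} if $d_i>w_{i+1}$. By Lemma~\ref{lem:w}(ii), it is enough to show
that there are no low and no high indices.

If there is a low index, let $j$ be the largest one. Then
$d_j+1\leq w_j\leq M_j$ and $w_j<w_{j+1}\leq d_{j+1}$; for $j=s-1$ the last
inequality is $w_s\leq b$. So raising $d_j$ by one gives an element of $\calD$,
and \eqref{eq:Phi} yields
\begin{equation}\label{eq:up}
L(\Delta(u^+))\geq L(\Delta(w)),\qquad\text{where }u^+=d^\circ\cup\{d_j+1\}.
\end{equation}
If there is a high index, let $l$ be the smallest one. Then
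$d_l-1\geq w_{l+1}\geq m_l$ and $w_{l+1}>w_l\geq d_{l-1}$. So lowering $d_l$ by
one gives an element of $\calD$, and \eqref{eq:Phi} yields
\begin{equation}\label{eq:down}
L(\Delta(u^-))\leq L(\Delta(w)),\qquad\text{where }u^-=d^\circ\cup\{d_l-1\}.
\end{equation}
The sets $u^\pm$ lie in the open interval $(a,b)$. Note also that $d_i-i$ is
non-decreasing in $i$, and that $d_j-j<q$ and $d_l-l>q+1$ by
Lemma~\ref{lem:w}(i). There are three cases.

Suppose that both kinds of index occur. Then $j<l$ and
$d_j+1\leq q+j<q+l+1\leq d_l-1$. Hence $u^+<u^-$, and
$L(\Delta(u^+))<L(\Delta(u^-))$ by Lemma~\ref{lem:exchange}(i). This
contradicts \eqref{eq:up} and \eqref{eq:down}.

Suppose that there are low indices but no high ones. For $i\leq j$ we have
$u^+_i=d_i\leq\min\{q+i,M_i\}\leq w_i$. Next,
$u^+_{j+1}=d_j+1\leq w_j<w_{j+1}$. For $j<i<s$ we have
$u^+_{i+1}=d_i\leq w_{i+1}$, since $i$ is not high. Hence $u^+<w$, and
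Lemma~\ref{lem:exchange}(i) contradicts \eqref{eq:up}.

Suppose that there are high indices but no low ones. For $i<l$ we have
$u^-_i=d_i\geq w_i$, since $i$ is not low. Next,
$u^-_l=d_l-1\geq w_{l+1}>w_l$. For $l\leq i<s$ we have
$u^-_{i+1}=d_i\geq\max\{m_i,q+i+1\}\geq w_{i+1}$. Hence $w<u^-$, and
Lemma~\ref{lem:exchange}(i) contradicts \eqref{eq:down}.

\emph{Step 2: $d\notin\calD$.} Let $\bar d=(a,d_1,\dots,d_{s-1},b)\in\calD$.
Since $d_0\geq a$ and $d_s\leq b$, not both with equality,
Lemma~\ref{lem:PQ}(i) and (ii) give
\[
\frac{h_d}{\beta_0(d)}=P_{d_0}(d_1,\dots,d_s)\prec P_a(d_1,\dots,d_{s-1},b)
=\frac{h_{\bar d}}{\beta_0(\bar d)} .
\]
In the same way, using $Q$, we get
$h_d/\beta_s(d)\prec h_{\bar d}/\beta_s(\bar d)$. The numbers $X=L(P(w))$ and
$Y=L(Q(w))$ are non-negative, and by Step~1 they are not both zero. Therefore
\[
\frac{\beta_0(d)X+\beta_s(d)Y}{L(h_d)}>
\frac{\beta_0(\bar d)X+\beta_s(\bar d)Y}{L(h_{\bar d})}\geq1 ,
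\]
where the last inequality is Step~1.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:h}]
For Theorem~\ref{thm:h}, multiply the inequality of
Proposition~\ref{prop:pure} by $r_d$ and sum over \eqref{eq:dec}.

Now let $M$ be arbitrary, and put $A=\prod(w_i-a)$ and $B=\prod(b-w_i)$. At
$t=1$, Proposition~\ref{prop:pure} says that $1\leq\beta_0(d)A+\beta_s(d)B$ for
$\bfm\le d\le\bfM$, with the same equality cases. In particular the
non-negative numbers $A$ and $B$ are not both zero, so
$0<\beta_0(d)A+\beta_s(d)B$ for every $d$ of length greater than $s$. Summing
over \eqref{eq:dec} gives $s!\,e(M)\leq\beta_0(M)A+\beta_s(M)B$.

Equality holds exactly when every $d$ in \eqref{eq:dec} has length $s$, lies in
$\calD$, and has $d_i\in\{w_i,w_{i+1}\}$ for $0<i<s$. The first two conditions
say that $M$ is Cohen-Macaulay with $m_0=M_0$ and $m_s=M_s$. Assume them. If
the third holds and $m_i<M_i$, then $(m_i,M_i)=(w_i,w_{i+1})$, which equals
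$(q+i,q+i+1)$ by \eqref{eq:med}. Conversely, if $m_i=M_i$ or
$(m_i,M_i)=(q+i,q+i+1)$, then every $d_i$ is $c_i^q$ or $c_i^{q+1}$, and
Lemma~\ref{lem:w}(iii) applies.
\end{proof}

\begin{remark}
Suppose that $M$ is level, that is, Cohen-Macaulay with $m_0=M_0$ and
$m_s=M_s$. Then, for a suitable $q$, Theorems~\ref{thm:general}
and~\ref{thm:h} are optimal among modules with the same shifts and the same
ratio $\beta_s/\beta_0$. Indeed,
$\lambda=\beta_0(M)/(\beta_0(M)+\beta_s(M))$ is a convex combination of the
$\lambda_d$, so it lies between $\lambda_{\bfM}$ and $\lambda_{\bfm}$. Since
$c^q=\bfm$ for $q\ll0$ and $c^q=\bfM$ for $q\gg0$, there is a $q$ with
$\lambda_{c^q}\geq\lambda\geq\lambda_{c^{q+1}}$. Some direct sum $E$ of copies
of $E_{c^q}$ and $E_{c^{q+1}}$ then has the same ratio $\beta_s/\beta_0$ as
$M$. By Lemmas~\ref{lem:w}(iii) and~\ref{lem:PQ}(iii),
$h_E=\beta_0(E)P(w)+\beta_s(E)Q(w)$. Now consider $M\oplus E^{\oplus p}$ for
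$p\to\infty$.
\end{remark}

\subsection*{Gorenstein modules}
For the rest of the paper $M$ is Gorenstein with $m_0=0$, and $N$, $k$, $q$ and
$\epsilon$ are as in Theorem~\ref{thm:upper}. Thus $a=0$ and $b=N$. Put
$c=c^q$. For $i\leq k$ we have
\[
2(m_i-i)\leq(m_i-i)+(m_{s-i}-(s-i))\leq m_i+M_{s-i}-s=N-s .
\]
So $m_i\leq q+i$, and $c_i=w_i=\min\{M_i,q+i\}$ for $1\le i\leq k$, in
agreement with the notation of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:gorh}
We have $h_M\preceq\beta_0(M)(\rho_c+\rho_{c^\vee})$. Moreover,
$\rho_c+\rho_{c^\vee}$ is a limit of polynomials $h_{M'}/\beta_0(M')$, where
the $M'$ are Gorenstein modules with the same shifts as $M$.
\end{theorem}

\begin{proof}
Since $M_i=N-m_{s-i}$, we have $c^\vee=c^{N-s-q}$, which is $c^q$ or $c^{q+1}$.
By Lemma~\ref{lem:w}(iii), $w$ contains both $c^\circ$ and $(c^\vee)^\circ$. As
$\lambda_c+\lambda_{c^\vee}=1$, Lemma~\ref{lem:PQ}(iii) gives
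\begin{equation}\label{eq:PplusQ}
\rho_c+\rho_{c^\vee}=P(w)+Q(w).
\end{equation}
The inequality now follows from Theorem~\ref{thm:h}, because
$\beta_0(M)=\beta_s(M)$. For the second assertion, note that
$h_{G_c}/\beta_0(G_c)=\rho_c+\rho_{c^\vee}$, and take
$M'=M\oplus G_c^{\oplus p}$ with $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The inequality and its optimality follow from Theorem~\ref{thm:gorh} once we
show that
\begin{equation}\label{eq:value}
s!\,(\rho_c+\rho_{c^\vee})(1)=\frac{2}{\beta_0(c)+\beta_s(c)}
=\epsilon\prod_{i=1}^kc_i(N-c_i).
\end{equation}
The first equality is immediate. If $N-s$ is even, then $c=c^\vee$, and the
middle term equals $Nc_1\cdots c_{s-1}$. We pair $c_i$ with $c_{s-i}=N-c_i$.
For even $s$ the unpaired entry is $c_k=N/2$, and $Nc_k=2c_k(N-c_k)$. If
$N-s=2q+1$, then
\[
N-w_{s+1-i}=\med\{N-M_{s+1-i},\,N-q-s-1+i,\,N-m_{s-i}\}=w_i .
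\]
By \eqref{eq:PplusQ}, the left side of \eqref{eq:value} is $2w_1\cdots w_s$. We
pair $w_i=c_i$ with $w_{s+1-i}=N-c_i$ for $i\leq k$. For odd $s$ the unpaired
entry is $w_{k+1}=N/2$. This proves \eqref{eq:value}.

By \eqref{eq:PplusQ}, our bound is that of Theorem~\ref{thm:general}, so the
equality cases are the ones given there. It remains to note that
$(m_i,M_i)=(q+i,q+i+1)$ cannot occur in an equality case when $N-s=2q$. Indeed,
duality would give $(m_{s-i},M_{s-i})=(q+s-i-1,q+s-i)$, which violates the
condition at the index $s-i$.
\end{proof}

\begin{remark}\label{rem:compare}
By duality, the product in \eqref{eq:EKS} equals
$\epsilon\prod_{i=1}^k\tilde t_i(N-\tilde t_i)$ if $s$ is odd or $N$ is even.
In the remaining case it is $N/(N+1)$ times this number. Since
$c_i\leq\tilde t_i\leq N/2$ for $i\le k$, Theorem~\ref{thm:upper} implies
\eqref{eq:EKS} when $s$ is odd or $N$ is even. It is then strictly stronger
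exactly when $c_i<\tilde t_i$ for some $i\le k$. For a complete intersection of
$s-1$ quadrics and one form of degree $2s-2$, with $s=2k$, the ratio of the two
bounds is $\prod_{j=0}^{k-1}\bigl(1-j^2/(4k-2)^2\bigr)$, which decays
exponentially in $s$.

When $s$ is even and $N$ is odd, the theorem shows that \eqref{eq:EKS} becomes
true after its right side is multiplied by $(N+1)/N$. The example
$\Bbbk[x,y]/(x^2,y^3)$ shows that this factor is needed. The induction in
\cite[Proposition~3.5]{EKS} ends at a self-dual degree sequence, and none
exists for these parities.
\end{remark}

\begin{remark}\label{rem:compressed}
Let $\Bbbk$ have characteristic zero, let $\dim R=s$, and let $N\geq s$. There
is a compressed Artinian Gorenstein algebra $R/I$ of socle degree $N-s$, that
is, one with Hilbert function $j\mapsto\min\{\dim R_j,\dim R_{N-s-j}\}$
\cite{FL,I}. Since $I_j=0$ for $j\leq q$, we have $m_i\geq q+i$ for $0<i<s$. By
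duality, $M_i\leq N-s-q+i$. Hence $R/I$ gives equality in
Theorem~\ref{thm:upper}.
\end{remark}

\subsection*{Lower bounds}
Assume now that $M$ is generated in degree zero, so that $m_s=M_s=N$. For
$0\leq j\leq s-1$ put
\[
\tau^j=(0,m_1,\dots,m_j,M_{j+1},\dots,M_s)\in\calD .
\]
Then $(\tau^j)^\vee=\tau^{s-1-j}$ and $\beta_0(\tau^j)=1/\Pi_j$.

\begin{theorem}\label{thm:lowerh}
Let $L$ be a linear functional with $L(t^i)\geq0$ for all $i$. Then
\[
\frac{L(h_M)}{\beta_0(M)}\geq
\min_{0\leq j\leq s-1}L\bigl(\rho_{\tau^j}+\rho_{\tau^{s-1-j}}\bigr).
\]
The right side is the infimum of $L(h_{M'})/\beta_0(M')$ over the Gorenstein
modules $M'$ with the same shifts as $M$.
\end{theorem}

\begin{proof}
By continuity, we may assume for the inequality that $L$ is a weight. Then
$L'(g)=L\bigl(g(t)+t^{N-s}g(1/t)\bigr)$ is a weight too, with
$L'(h_M)=2L(h_M)$ and $L'(\rho_d)=L(\rho_d+\rho_{d^\vee})$. All the $d$ in
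\eqref{eq:dec} lie in $\calD$, so $h_M$ is a positive combination of the
$\rho_d$ with coefficients adding up to $\beta_0(M)+\beta_s(M)=2\beta_0(M)$.
Hence $L(h_M)\geq\beta_0(M)\min_{d\in\calD}L'(\rho_d)$.

Suppose that this minimum is attained at a $d$ different from all the $\tau^j$.
Then $d\neq\bfm,\bfM$. Let $i$ be the smallest index with $d_i>m_i$, and $l$
the largest index with $d_l<M_l$. If $l<i$, then $d=\tau^l$; so
$0<i\leq l<s$. We have $d_{i-1}=m_{i-1}<m_i\leq d_i-1$ and
$d_l+1\leq M_l<M_{l+1}=d_{l+1}$. Thus lowering $d_i$ by one gives an element of
$\calD$, and so does raising $d_l$ by one. By minimality and
Lemma~\ref{lem:exchange}(ii),
\[
L'\bigl(\Delta(d^\circ\cup\{d_i-1\})\bigr)\geq0\geq
L'\bigl(\Delta(d^\circ\cup\{d_l+1\})\bigr).
\]
Since $d_i-1<d_l+1$, this contradicts Lemma~\ref{lem:exchange}(i). This proves
the inequality. The modules $M\oplus G_{\tau^j}^{\oplus p}$ with $p\to\infty$
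prove the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $L$ to be evaluation at $t=1$. Then
$s!\,L(\rho_{\tau^j}+\rho_{\tau^{s-1-j}})$ equals
$H_j:=2/(\Pi_j^{-1}+\Pi_{s-1-j}^{-1})$.
\end{proof}

\begin{remark}
Suppose that the resolution is quasi-pure, and let $k<j<s$. If $m_j=M_j$, then
$H_j=H_{j-1}$. Otherwise, by Lemma~\ref{lem:exchange}(ii), $H_j-H_{j-1}$ is a
positive multiple of
\[
m_1\cdots m_j\,M_j\cdots M_{s-1}-m_1\cdots m_{s-j}\,M_{s-j}\cdots M_{s-1}.
\]
This is non-negative, because the quotient of the two products is
$\prod_{i=s-j+1}^jm_i/M_{i-1}\geq1$. As $H_j=H_{s-1-j}$, the minimum of the
$H_j$ is $H_k$, and we get
\[
s!\,e(M)\geq\epsilon\,\beta_0(M)\prod_{i=1}^km_i(N-m_i).
\]
For odd $s$ this is the lower bound in \eqref{eq:S}. For even $s$ it improves
that bound by the factor $2M_k/N\geq1$.
\end{remark}

\begin{example}
The ideal $(yz,xz,xy,y^7-z^7,x^7-z^7)$ is used in \cite{EKS} to show that the
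lower bound in \eqref{eq:S} fails in general. It has multiplicity $20$, and
$(\Pi_0,\Pi_1,\Pi_2)=(560,160,60)$. Theorem~\ref{thm:lower} gives
$e\geq560/31>18$, whereas $m_1m_2m_3/3!=10$.

An algebra in \cite[Section~3]{EKS2} has $\bfm=(0,2,3,4,5,10)$ and $e=26$. The
bound $m_1\cdots m_5/5!$ and \eqref{eq:EKS} give $10\leq e\leq52$.
Theorems~\ref{thm:lower} and~\ref{thm:upper} give $19\leq e\leq42$.
\end{example}

\subsection*{Hilbert coefficients}
If $h_M=\sum h_jt^j$, then the $l$th Hilbert coefficient of $M$ is
$e_l(M)=\sum_j\binom jl h_j$. For a sequence $y=(y_1,\dots,y_s)$ put $f_0(y)=1$
and
\[
f_l(y)=\sum_{1\leq i_1\leq\cdots\leq i_l\leq s}\ \prod_{p=1}^l(y_{i_p}-i_p-p+1).
\]
For a degree sequence $d$ with $d_0=0$, write $f_l(d)=f_l(d_1,\dots,d_s)$. By
the formula of Herzog and Zheng \cite{HZ} (see also \cite[Section~2]{EKS2}),
the functional $\sum h_jt^j\mapsto\sum\binom jlh_j$ takes the value
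$f_l(d)/(s+l)!$ on $h_d$. Theorems~\ref{thm:gorh} and~\ref{thm:lowerh} and
equation~\eqref{eq:value} therefore give the following.

\begin{corollary}
Let $M$ be Gorenstein and generated in degree zero. For every $l\geq0$,
\[
\min_{0\le j\le s-1}\frac{f_l(\tau^j)+f_l(\tau^{s-1-j})}{\Pi_j^{-1}+\Pi_{s-1-j}^{-1}}
\leq\frac{(s+l)!\,e_l(M)}{\beta_0(M)}\leq
\frac{f_l(c)+f_l(c^\vee)}{2}\;\epsilon\prod_{i=1}^kc_i(N-c_i).
\]
Both bounds are optimal among Gorenstein modules with the same shifts as $M$.
The upper bound requires only that $m_0=0$.
\end{corollary}

\begin{example}\label{ex:conj}
The conjecture at the end of \cite{EKS2} states that
\[
e_l(M)\leq\frac{\beta_0(M)}{(s+1)!}\,\tilde t_1\cdots\tilde t_s\,f_l(\tilde t)
\qquad\text{for }0\le l<\dim M,
\]
with $\tilde t$ as in \eqref{eq:EKS}. Presumably $(s+l)!$ is intended in place
of $(s+1)!$. Both versions are false. Take $I=(xy,xz,yz,x^3-y^3,x^3-z^3)$ in a
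polynomial ring in nine variables. Then $h_{R/I}=(1+t)^3$, $N=6$ and
$M_1=m_2=3$, so $\tilde t=(3,3,6)$. One computes $f_3(\tilde t)=12$ and
$f_5(\tilde t)=-16$. As $e_5(R/I)=0$, both versions fail for $l=5$. The second
version already fails for $l=3$, since $e_3(R/I)=1>54\cdot12/6!$.
\end{example}

\subsection*{Special bounds for codimension 3}
Let $R/I$ be Gorenstein of codimension three. Put
$\gamma_j=\beta_{1,j}(R/I)-\beta_{2,j}(R/I)$ and $N_1=\max\{j:\gamma_j>0\}$.
Migliore, Nagel and R\"omer \cite[Theorem~1.4]{MNR} and Migliore, Nagel and
Zanello \cite[Theorem~3.1]{MNZ} proved, respectively, that
\begin{equation}\label{eq:three}
6\,e(R/I)\leq N\bigl(M_1M_2-(M_1-m_1)\bigr)
\qquad\text{and}\qquad 6\,e(R/I)\leq NN_1M_2 .
\end{equation}
It is shown in \cite{EKS} that the second bound is not comparable with
\eqref{eq:EKS}. Combining Theorem~\ref{thm:upper} with the cancellation of
redundant terms used in \cite{MNZ} gives a common improvement.

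\begin{proposition}
Let $\nu=\min\{N_1,\lfloor\frac{N-1}2\rfloor\}$. Then
$6\,e(R/I)\leq N\nu(N-\nu)$. This bound is at least as strong as
\eqref{eq:EKS} and as both bounds in \eqref{eq:three}.
\end{proposition}

\begin{proof}
Here $c_1=\min\{M_1,\lfloor\frac{N-1}2\rfloor\}$ and $N_1\leq M_1$. If
$N_1\geq N/2$, then $\nu=c_1$, and Theorem~\ref{thm:upper} applies. Suppose
that $N_1<N/2$, so that $\nu=N_1$. Since $\gamma_{N-j}=-\gamma_j$, we have
$\gamma_j\geq0$ for $j<N/2$, and $\gamma_j=0$ for $\nu<j\leq N/2$. By the
Peskine-Szpiro equations \cite{PS}, $\sum(-1)^i\beta_{i,j}j^l$ equals $0$ for
$l<3$ and $-6e(R/I)$ for $l=3$. Applied to $N-2j$ and $(N-2j)^3$, they give
\[
\sum_{j\leq\nu}\gamma_j(N-2j)=N,\qquad
24\,e(R/I)=N^3-\sum_{j\leq\nu}\gamma_j(N-2j)^3 .
\]
Hence $24\,e(R/I)\leq N^3-N(N-2\nu)^2=4N\nu(N-\nu)$.

For the comparisons, note that $m_1\leq\nu\leq c_1\leq\tilde t_1\leq N/2$ and
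$M_2=N-m_1$. So $\nu(N-\nu)$ is at most $\tilde t_1(N-\tilde t_1)$ and at most
$N_1M_2$. Finally,
\[
M_1M_2-\nu(N-\nu)=(M_1-\nu)M_2+\nu(\nu-m_1)\geq M_1-m_1 .\qedhere
\]
\end{proof}

For the Pfaffian ideal in \cite[Section~3]{EKS}, which has $N=12$ and $N_1=5$,
the proposition gives $70$, against $72$ from \eqref{eq:EKS} and $80$ from
\cite{MNZ}. We note that \cite[Theorem~1.4]{MNR} also contains a lower bound
for algebras of codimension three. It rests on the Buchsbaum-Eisenbud structure
theorem, and it is not comparable with Theorem~\ref{thm:lower}.

\begin{thebibliography}{EKS20}

\bibitem[BS08]{BS08} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of
Cohen-Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc.
(2) \textbf{78} (2008), 85--106.

\bibitem[BS12]{BS12} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded
modules and the multiplicity conjecture in the non-Cohen-Macaulay case},
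Algebra Number Theory \textbf{6} (2012), 437--454; arXiv:0803.1645.

\bibitem[EFW11]{EFW} D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman, \emph{The
existence of equivariant pure free resolutions}, Ann. Inst. Fourier
\textbf{61} (2011), 905--926.

\bibitem[ES09]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of
graded modules and cohomology of vector bundles}, J. Amer. Math. Soc.
\textbf{22} (2009), 859--888.

\bibitem[EKS15]{EKS} S.~El~Khoury, M.~Kummini and H.~Srinivasan, \emph{Bounds
for the multiplicity of Gorenstein algebras}, Proc. Amer. Math. Soc.
\textbf{143} (2015), 121--128. We refer to the version arXiv:1211.1316.

\bibitem[EKS20]{EKS2} S.~El~Khoury, M.~Kummini and H.~Srinivasan, \emph{An
upper bound for the first Hilbert coefficient of Gorenstein algebras and
modules}, arXiv:2012.13517.

\bibitem[ElS12]{ElS} S.~El~Khoury and H.~Srinivasan, \emph{Gorenstein Hilbert
coefficients}, arXiv:1201.5575.

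\bibitem[FL84]{FL} R.~Fr\"oberg and D.~Laksov, \emph{Compressed algebras},
Lecture Notes in Math. \textbf{1092}, Springer, 1984, 121--151.

\bibitem[HK84]{HK} J.~Herzog and M.~K\"uhl, \emph{On the Betti numbers of
finite pure and linear resolutions}, Comm. Algebra \textbf{12} (1984),
1627--1646.

\bibitem[HS98]{HS} J.~Herzog and H.~Srinivasan, \emph{Bounds for
multiplicities}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2879--2902.

\bibitem[HZ09]{HZ} J.~Herzog and X.~Zheng, \emph{Bounds for Hilbert
coefficients}, Proc. Amer. Math. Soc. \textbf{137} (2009), 487--494.

\bibitem[Iar84]{I} A.~Iarrobino, \emph{Compressed algebras: Artin algebras
having given socle degrees and maximal length}, Trans. Amer. Math. Soc.
\textbf{285} (1984), 337--378.

\bibitem[MNR05]{MNR} J.~Migliore, U.~Nagel and T.~R\"omer, \emph{The
multiplicity conjecture in low codimensions}, Math. Res. Lett. \textbf{12}
(2005), 731--748.

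\bibitem[MNZ08]{MNZ} J.~Migliore, U.~Nagel and F.~Zanello, \emph{An improved
multiplicity conjecture for codimension 3 Gorenstein algebras}, Comm. Algebra
\textbf{36} (2008), 112--119.

\bibitem[PS74]{PS} C.~Peskine and L.~Szpiro, \emph{Syzygies et
multiplicit\'es}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974),
1421--1424.

\bibitem[S\"od06]{So} J.~S\"oderberg, \emph{Graded Betti numbers and
$h$-vectors of level modules}, arXiv:math/0612047.

\bibitem[Sri98]{S} H.~Srinivasan, \emph{A note on the multiplicities of
Gorenstein algebras}, J. Algebra \textbf{208} (1998), 425--443.

\end{thebibliography}

\end{document}
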